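# Half-integral disjoint shortest paths in digraphs: an algorithm and a parameterized lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Kawarabayashi, Kreutzer and Kwon gave, for every fixed $k$, a polynomial-time algorithm that either links $k$ terminal pairs of a digraph with congestion two or determines that there is no disjoint linkage. They asked whether this task is fixed-parameter tractable, and expected that it is not. We classify the problem when the paths have to be shortest paths for given non-negative edge lengths.

1. For every fixed $k$, one can in polynomial time either find shortest paths with congestion two or determine that there are no disjoint shortest paths. Only vertices on cycles of length zero are used twice. This contains both their theorem and the recent solution of the directed $k$-disjoint shortest paths problem.
2. Unless FPT = W[1], this cannot be done in time $f(k)n^{O(1)}$, even for unit lengths. More generally, for every $c\ge1$ it is W[1]-hard to distinguish congestion at most $c$ from congestion at least $c+2$.

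The question without lengths remains open.

## 1 Introduction

### 1.1 Disjoint paths with congestion two

Let $G$ be a digraph with terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* is a family of directed paths $P_1,\dots,P_k$, where $P_i$ goes from $s_i$ to $t_i$. Its *congestion* is the largest number of these paths through one vertex. Solutions of congestion at most one and two are called *integral* and *half-integral*, respectively.

Deciding whether an integral solution exists is NP-complete for $k=2$ [12]. On acyclic digraphs it is W[1]-hard with parameter $k$ [19]. Deciding whether a half-integral solution exists is NP-complete for $k\ge5$ [4].

The problem between these two is tractable. Following results for congestion four [15] and three [16], Giannopoulou et al. [13] showed that for fixed $k$ one can in polynomial time either find a half-integral solution or rule out an integral one. They left open whether the exponent of the running time has to depend on $k$.

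### 1.2 From paths to shortest paths

Now give every edge a non-negative length, and call a solution *geodesic* if every $P_i$ is a shortest path from $s_i$ to $t_i$. The problem of finding an integral geodesic solution goes back to Eilam-Tzoreff [11]. For digraphs with positive lengths, Bérczi and Kobayashi [7] solved the case $k=2$. Very recently, Amiri [1], Cao, Qi and Wang [8], and Lochet, Ramanujan and Saurabh [18] solved it for every fixed $k$. Once cycles of length zero are allowed, the problem is NP-hard for $k=2$, by [12].

The following problem covers both settings.

> **$k$-Half-Or-No-Integral Disjoint Shortest Paths**
>
> *Input:* A digraph $G$ with non-negative rational edge lengths, and $k$ terminal pairs.
>
> *Problem:* Find a half-integral geodesic solution, or conclude that there is no integral geodesic solution.

**Theorem 1.1.** *For every fixed $k$ this problem can be solved in polynomial time. Moreover, every vertex that belongs to two of the paths returned lies on a directed cycle of length zero.*

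If all lengths are zero, this is the theorem of [13], which our proof uses. If all lengths are positive, the paths returned are disjoint, and we recover the polynomial-time result of [1, 8, 18].

### 1.3 The lower bound

Our main result is that the exponent in Theorem 1.1 has to depend on $k$.

**Theorem 1.2.** *Let $c\ge1$ be fixed. For digraphs with unit edge lengths, it is W[1]-hard with parameter $k$ to distinguish between the following cases.*

1. *There is a geodesic solution of congestion at most $c$.*
2. *Every geodesic solution has congestion at least $c+2$.*

In particular, unless FPT = W[1], no fixed-parameter algorithm approximates the congestion of geodesic solutions within a factor smaller than three. There is also a consequence for the problem of [13].

**Corollary 1.3.** *Unless FPT = W[1], there is no algorithm with running time $f(k)n^{O(1)}$ that, whenever an integral solution exists, finds a half-integral solution whose total number of edges is at most that of every integral solution.*

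Thus the expectation in [13] is correct for every algorithm that does not lengthen the solution. We have not been able to remove this proviso, so the question of [13] as originally posed is not settled here.

Earlier lower bounds are of two kinds. Some show that a prescribed congestion is hard to achieve exactly, for arbitrary paths [2, 19] or for shortest paths [3, 6]. Others show that the number of pairs that can be linked disjointly is hard to approximate [5, 9, 20]. To our knowledge, none of them excludes a fixed-parameter algorithm that is allowed one extra unit of congestion.

Here is an outline of the proof of Theorem 1.2 for $c=1$. If we take some paths from one integral solution and the remaining paths from another, the result is half-integral. Hence no gadget can force all paths to agree on one value. We aim for less, namely that they use at most three values, and we reduce from the list version of constraint satisfaction [14]. There are two steps.

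1. Two paths that choose different values cross in a grid. This alone is harmless, so we add a third path, the *guard*, which runs backwards through the crossings. It has to cover all crossings above some threshold in one grid, and all crossings below that threshold in a second grid.
2. Paths that agree on a value pass exactly at the threshold. If four paths have four different values, then either the two largest cross above the threshold or the two smallest cross below it. In both cases three paths meet.

The choice of a threshold by changing from one track to another is modelled on the selectors in [2, 19]. The new point is that the guard blocks *crossings* of other paths, which remains effective at congestion two.

For Theorem 1.1 we represent vertices by their distances from the sources, as in [6, 17], and divide the resulting space by guillotine cuts. Guillotine cuts were introduced for this problem by Lochet, Ramanujan and Saurabh [18], and we claim no novelty for the method. We prove a version that stops exactly where the algorithm of [13] can take over.

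The paper is organized as follows. Section 2 fixes notation and states the two theorems that we use. Sections 3 and 4 prove Theorem 1.1. Section 5 introduces the gadget for the lower bound, and Section 6 proves Theorem 1.2 and Corollary 1.3.

## 2 Preliminaries

### 2.1 Digraphs and lengths

Paths and cycles are directed, and a path may consist of one vertex. We write $n=|V(G)|$ and $[q]=\{1,\dots,q\}$. The length of an edge $e$ is $\ell(e)$, and $\operatorname{dist}(u,v)$ is the distance from $u$ to $v$ in $G$. A shortest path is always meant to be shortest in the whole of $G$.

**Theorem 2.1** (Giannopoulou et al. [13, Theorem 1.2]). *For every fixed $k$ there is a polynomial-time algorithm that, given a digraph and $k$ terminal pairs, either finds a half-integral solution or correctly concludes that there is no integral solution.*

Pairs with $s_i=t_i$ cause no difficulty, as we can attach a new source and a new sink to each pair.

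### 2.2 List satisfiability

An instance of 2-CSP consists of a set $X$ of variables, an alphabet $[q]$ and a set of constraints. Each constraint has two distinct variables and a set of allowed pairs of values. The instance is *$r$-list satisfiable* if there are sets $L(x)\subseteq[q]$ of size at most $r$, for $x\in X$, such that every constraint on variables $x,y$ has an allowed pair in $L(x)\times L(y)$.

**Theorem 2.2** (Guruswami, Ren and Sandeep [14]). *For every fixed $r\ge1$, it is W[1]-hard with parameter $|X|$ to distinguish satisfiable instances of 2-CSP from instances that are not $r$-list satisfiable.*

We may assume that no two constraints have the same pair of variables. Indeed, replacing such constraints by their intersection preserves both cases of the theorem.

## 3 Cutting a Solution into Boxes

Let $\Delta$ be larger than the total length of all edges. For $i\in[k]$, put $d_i(v)=\min\{\operatorname{dist}(s_i,v),\Delta\}$. Then

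$$d_i(v)\le d_i(u)+\ell(uv)\qquad\text{for every edge }uv. \tag{1}$$

Let $G_0$ be the spanning subgraph of $G$ formed by the edges of length zero. Number its strong components in topological order, and let $d_0(v)$ be the number of the component containing $v$. Thus $d_0$ never decreases along an edge of length zero.

**Definition 3.1** (cuts and boxes). A *cut* is a pair $(i,\theta)$ with $0\le i\le k$ and $\theta\in\mathbb R$. Its *lower side* is $\{v:d_i(v)\le\theta\}$ and its *upper side* is $\{v:d_i(v)>\theta\}$. An edge *climbs* the cut if its tail is in the lower side and its head is in the upper side. A *box* is a non-empty intersection of sides, with at most one lower and one upper side for each $i$. The empty intersection is the box $V(G)$.

There are at most $(n+1)^{2k+2}$ boxes. If both sides of a cut meet a box $B$, then the cut *splits* $B$ into two boxes. This is because, of two lower sides or two upper sides with the same $i$, we need to keep only the smaller one.

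For the rest of this section, fix an integral geodesic solution $P_1,\dots,P_k$.

**Definition 3.2** (tame boxes). Let $B$ be a box. Its *pieces* are the maximal subpaths of $P_1,\dots,P_k$ with all vertices in $B$. For each $P_j$ that meets $B$, the subpath from its first to its last vertex in $B$ is a *span* of $B$. We call $B$ *tame* if it has a representation as in Definition 3.1 in which each cut is climbed by at most $k$ edges of the spans of $B$.

Note that a span may leave $B$ and return to it, and that $V(G)$ is tame.

**Lemma 3.3.** *A tame box has at most $r:=2k^2+3k$ pieces.*

*Proof.* Let $B$ be tame. Consider two consecutive pieces on one path, and let $Q$ be the subpath from the end of the first to the start of the second. Then $Q$ is contained in a span, both its ends are in $B$, and some vertex of $Q$ is not in $B$. So $Q$ leaves one of the sides defining $B$ and returns to it. Hence an edge of $Q$ climbs the corresponding cut.

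These subpaths $Q$ are pairwise edge-disjoint, so there are at most $(2k+2)k$ of them. The number of pieces exceeds their number by at most $k$. ∎

**Lemma 3.4.** *Let $B$ be a tame box. Then either*

1. *all spans of $B$ have length zero and $d_0$ is constant on $B$, or*
2. *some cut splits $B$ into two tame boxes.*

*Proof.* Suppose that 1 fails. The spans of a box contained in $B$ are subpaths of the spans of $B$. It therefore suffices to find a cut that splits $B$ and is climbed by at most $k$ edges of the spans of $B$.

Suppose first that some span has positive length. Let a longest span have length $L$, lie on $P_i$, and go from $u$ to $v$. As $P_i$ is a shortest path, $d_i(v)-d_i(u)=L$. Choose $\theta$ uniformly at random in $[d_i(u),d_i(v))$. The cut $(i,\theta)$ splits $B$, since it separates $u$ from $v$. By (1), an edge $e$ climbs it with probability at most $\ell(e)/L$. The spans have total length at most $kL$, so some $\theta$ is as required.

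Otherwise all spans have length zero, and $d_0$ is not constant on $B$. Take any cut $(0,\theta)$ that splits $B$. As $d_0$ never decreases along a span, at most one edge of each span climbs this cut. ∎

## 4 Dynamic Programming Algorithm

*Proof of Theorem 1.1.* We may assume that no terminal belongs to two pairs, as otherwise there is no integral solution.

A *request* for a box $B$ is a set of at most $r$ pairs $(u_j,v_j)$ of vertices of $B$ such that the sets $\{u_j,v_j\}$ are pairwise disjoint. An *answer* consists of a shortest path from $u_j$ to $v_j$ for each $j$, such that

- all vertices of these paths are in $B$,
- no vertex is in three of the paths, and
- every vertex in two of the paths lies on a cycle of length zero.

We process the boxes in order of increasing size, and store at most one answer for each request. The empty request has the empty answer. For any other request for $B$, we try the following two rules.

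*Rule 1.* If $d_0$ is constant on $B$, apply Theorem 2.1 to $G_0[B]$ and the pairs of the request. If it returns paths, store them.

These paths have length zero, so they are shortest. If there are at least two of them, then $|B|\ge2$. In that case $B$ lies in a strong component of $G_0$ with at least two vertices, so every vertex of $B$ is on a cycle of length zero. Hence the paths form an answer.

*Rule 2.* Consider every cut that splits $B$ into boxes $B'$ and $B''$, and every choice of a stored answer for $B'$ and one for $B''$. Try all ways of joining their at most $2r$ paths by edges of $G$, using each path at most once, into one walk from $u_j$ to $v_j$ of length $\operatorname{dist}(u_j,v_j)$ for each $j$. If this succeeds, delete closed subwalks and store the resulting paths.

These paths are shortest. Since $B'$ and $B''$ are disjoint, the two conditions on shared vertices are inherited. So again we store an answer.

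Finally, consider the request $\{(s_i,t_i):i\in[k]\}$ for $V(G)$. If it has a stored answer, we return it. Otherwise we conclude that there is no integral geodesic solution.

To justify this conclusion, suppose that $P_1,\dots,P_k$ is such a solution. By Lemma 3.3, the ends of the pieces of a tame box form a request.

**Claim.** *For every tame box $B$, an answer to this request is stored.*

We use induction on $|B|$. If the first outcome of Lemma 3.4 holds, then the pieces are disjoint paths in $G_0[B]$, so Rule 1 succeeds. Otherwise $B$ splits into tame boxes $B'$ and $B''$, and each piece of $B$ is a concatenation of pieces of $B'$ and $B''$. All pieces are shortest paths. So replacing the pieces of $B'$ and $B''$ by the stored paths changes no lengths, and Rule 2 succeeds. This proves the claim.

The claim for $B=V(G)$ shows that the algorithm is correct. The numbers of boxes, of requests and of choices in Rule 2 are all $n^{O(k^2)}$. Theorem 2.1 is applied with at most $r$ pairs. Hence the running time is polynomial for fixed $k$. ∎

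## 5 Routing Through a Cell

We now turn to the lower bound. Its gadget is a grid together with one path that visits the crossings in reverse order.

**Definition 5.1** (cells). Let $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_N$ be elements of $[q]$. The *upper cell* and the *lower cell* for these sequences are built as follows.

- There are $N$ *rows* and $N$ *columns*, together called *lines*. Row $i$ has *value* $a_i$ and is a path through the positions $(i,0),(i,1),\dots,(i,N+1)$. Column $j$ has value $b_j$ and is a path through the positions $(0,j),(1,j),\dots,(N+1,j)$. The first and last vertices of a line are its *entry* and *exit*. The edges of lines have length $1$.
- If $a_i\ne b_j$, then row $i$ and column $j$ share their vertex at position $(i,j)$, and this vertex is a *crossing*. Lines have no other common vertices.
- The *level* of the crossing at $(i,j)$ is $\min\{a_i,b_j\}$ in an upper cell and $\max\{a_i,b_j\}$ in a lower cell.
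- There are further vertices $g_q,g_{q-1},\dots,g_0$, and a path through them in this order, called the *spine*. Between $g_h$ and $g_{h-1}$ the spine visits exactly the crossings of level $h$, in non-increasing order of $i+j$. Its edges are new and have length $N+2$.

For $h\in[q]$, the *$h$-part* of the spine is its subpath from $g_q$ to $g_h$ in an upper cell, and its subpath from $g_{h-1}$ to $g_0$ in a lower cell.

Thus the $h$-part contains exactly the crossings of level greater than $h$ in an upper cell, and exactly those of level less than $h$ in a lower cell. The spine has length at most
$$Z:=(N+2)(N^2+q).$$

**Lemma 5.2.** *Every cell has the following properties.*

1. *A path from the entry of a row to the exit of a row has length at least $N+1$, with equality only if it is a row. The same holds for columns.*
2. *A path from a vertex $y$ of the spine to a later vertex $y'$ of the spine contains the subpath of the spine from $y$ to $y'$.*
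3. *A row of value $h$, a column of value $h$ and the $h$-part are pairwise disjoint.*

*Proof.* For 1, a path that uses an edge of the spine has length at least $N+2$. Any other path from $(i,0)$ to $(i',N+1)$ uses exactly $N+1$ edges of rows. If it has no further edge, then it is row $i$. The argument for columns is symmetric.

For 2, consider a non-trivial path that consists of edges of lines and joins two crossings. Along it neither coordinate decreases, and their sum increases. As both sequences are non-decreasing, the level of its last vertex is at least that of its first. So the path ends at an earlier vertex of the spine than the one where it starts. Consequently the only way to advance along the spine is to use one of its edges, which advances by one step. This gives 2.

For 3, a row and a column of equal value are disjoint by construction. A crossing on a line of value $h$ has level at most $h$ in an upper cell, and at least $h$ in a lower cell. So it is not in the $h$-part. ∎

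## 6 The Reduction

### 6.1 Construction

Take an instance of 2-CSP as in Section 2.2, and number its constraints $1,\dots,m$. We may assume that each constraint has an allowed pair. List the allowed pairs of each constraint, with repetitions if necessary, so that all lists have the same length $N\le q^2$. The entries of the list of a constraint $e$ are its *labels*. A label gives a value to both variables of $e$.

**Tests and cells.** A *junction at a variable $x$* is a set $J=\{e,f\}$ of two constraints that both contain $x$. The variable $x$ is determined by $J$. Put $T(J)=e+f$.

A *test at $x$* is a triple $(A,B,\sigma)$, where $A$ and $B$ are disjoint junctions at $x$ with $T(A)\ge T(B)$, and $\sigma\in\{+,-\}$. For $z\in[q]$, put $z^+=z$ and $z^-=q+1-z$.

Each test $(A,B,\sigma)$ at $x$ gets two cells of its own: an upper cell *located at* $A$ and a lower cell located at $B$. In the cell located at $\{e,f\}$, where $e<f$, the rows correspond to the labels of $e$ and the columns to the labels of $f$. If a label gives $x$ the value $z$, then its line has value $z^\sigma$. Rows and columns are sorted by value, as Definition 5.1 requires.

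Let $\kappa$ be the total number of cells, and put
$$K=\kappa+1,\qquad M=2Z+\kappa(N+1)+1 .$$

**Constraint pairs.** For each junction, fix a linear order of the cells located at it. The *itinerary* of a constraint $e$ lists all cells located at junctions $\{e,f\}$, in increasing order of $f$. The cells at one junction $\{e,f\}$ appear in the fixed order if $e<f$, and in the reverse order if $e>f$.

For every two consecutive cells on the itinerary of $e$ and every label of $e$, add an edge from the exit of the label's line in the first cell to the entry of its line in the second. This edge is a *connector of $e$*. Its *weight* is defined as follows.

- If both cells are located at the same junction, the connector is *inner* and has weight $1$.
- If they are located at $\{e,f\}$ and $\{e,f'\}$ with $f<f'$, it is *outer* and has weight $Ke^2(f'-f)$.

The length of a connector is $M$ times its weight.

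Add a terminal pair $(s_e,t_e)$ of new vertices. Add edges of length $1$ from $s_e$ to the entries of the lines of $e$ in its first cell, and from the exits of the lines of $e$ in its last cell to $t_e$. If the itinerary is empty, just add an edge $s_et_e$ of length $1$.

Each label $\lambda$ of $e$ defines a path $R(e,\lambda)$ from $s_e$ to $t_e$, which follows the line of $\lambda$ through all cells of the itinerary. Its length $D_e$ does not depend on $\lambda$. Put
$$\Lambda=4Z+1+\max_e D_e .$$

**Guards.** Each test gets a terminal pair, its *guard*, from $g_q$ in its upper cell to $g_0$ in its lower cell. For each $h\in[q]$, add an edge from $g_h$ in the upper cell to $g_{h-1}$ in the lower cell, called a *bridge*.

The *$h$-route* of the guard consists of the $h$-part of the upper cell, this bridge, and the $h$-part of the lower cell. We choose the length of the bridge so that the $h$-route has length exactly $\Lambda$. Thus every bridge has length at least $\Lambda-2Z$.

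**Fillers.** Each cell gets $c-1$ terminal pairs from its vertex $g_q$ to its vertex $g_0$.

This completes the construction of $G$. There are $O(m^4)$ tests, so the number of terminal pairs is $k=O(cm^4)$. The size of $G$ and all lengths are polynomial in $m$ and $q$.

### 6.2 The shortest paths

**Lemma 6.1.** *The shortest paths from $s_e$ to $t_e$ are exactly the paths $R(e,\lambda)$.*

*Proof.* We may assume that the itinerary of $e$ is non-empty. Let it have $n_e$ cells, and let $W_e$ be the total weight of the connectors of $R(e,\lambda)$. Then
$$D_e=2+MW_e+(N+1)n_e .$$

Let $Q$ be a path from $s_e$ to $t_e$ of length at most $D_e$. It contains no bridge, since $\Lambda-2Z>D_e$. Its connectors have total weight at most $W_e$, since $(N+1)n_e<M$.

**Claim 1.** *Every outer connector of $Q$ is a connector of $e$.*

For a junction $\{a,b\}$, put $\varphi(\{a,b\})=2eab-e^2(a+b)$. Consider an outer connector of a constraint $g$, from $\{g,f\}$ to $\{g,f'\}$. Its weight is
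$$Kg^2(f'-f)=K\big(\varphi(\{g,f'\})-\varphi(\{g,f\})\big)+K(g-e)^2(f'-f).$$

Let $J$ and $J'$ be the first and last junctions on the itinerary of $e$, and put $\Phi=K(\varphi(J')-\varphi(J))$. The path $Q$ moves from $J$ to $J'$, and it changes junction only along outer connectors. So its outer connectors have total weight at least $\Phi$, and at least $\Phi+K$ if one of them does not belong to $e$.

On the other hand, the outer connectors of $R(e,\lambda)$ have total weight exactly $\Phi$, and this path has fewer than $K$ inner connectors. Hence $W_e<\Phi+K$, and the claim follows.

By Claim 1, $Q$ visits the junctions of the itinerary in order, and its outer connectors have total weight $\Phi$.

**Claim 2.** *The path $Q$ visits exactly the cells of the itinerary of $e$, once each and in order, and uses only connectors of $e$.*

Let $C_1,\dots,C_t$ be the cells at one junction $\{e,f\}$, in the order of the itinerary of $e$. The path $Q$ arrives at this junction in $C_1$ and leaves it from $C_t$. The inner connectors of $e$ at this junction go from $C_j$ to $C_{j+1}$, and those of $f$ go from $C_{j+1}$ to $C_j$.

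So $Q$ uses at least $t-1$ inner connectors here. Equality holds only if it uses one connector of $e$ for each $j<t$, and no other inner connector. As the total weight is at most $W_e$, equality holds at every junction. This proves the claim.

Thus $Q$ crosses each of the $n_e$ cells from the entry of a line of $e$ to the exit of a line of $e$, and its connectors have total weight $W_e$. By Lemma 5.2(1) and the bound on its length, it follows a single line in each cell. Connectors preserve labels, so $Q=R(e,\lambda)$ for some $\lambda$. ∎

**Lemma 6.2.** *The shortest paths for a guard are exactly its $h$-routes, for $h\in[q]$. The only shortest path for a filler is the spine of its cell.*

*Proof.* Let $Q$ be a path of length at most $\Lambda$ for the guard of a test $(A,B,\sigma)$. Every connector either stays at a junction or strictly increases $T$. Since $A\neq B$ and $T(A)\ge T(B)$, the path $Q$ must contain a bridge.

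It contains only one bridge, because $2(\Lambda-2Z)>\Lambda$. It contains no connector, because $\Lambda-2Z+M>\Lambda$. So $Q$ stays in the upper cell of the test up to some $g_h$, takes the bridge there, and then stays in the lower cell. By Lemma 5.2(2) it contains the $h$-route, and hence equals it.

For a filler, the spine has length at most $Z$, while every connector and every bridge is longer than $Z$. So a shortest path stays in the cell, and Lemma 5.2(2) applies. ∎

### 6.3 Congestion

**Lemma 6.3.** *If the instance of 2-CSP is satisfiable, then $G$ has a geodesic solution of congestion at most $c$.*

*Proof.* Let $\alpha$ be a satisfying assignment. For each constraint $e$, take $R(e,\lambda)$ for a label $\lambda$ that agrees with $\alpha$. For each test $(A,B,\sigma)$ at $x$, take the $h$-route of its guard with $h=\alpha(x)^\sigma$. For each filler, take its spine. By Lemmas 6.1 and 6.2, this solution is geodesic.

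In each cell, the paths other than the fillers occupy a row of some value $h$, a column of value $h$ and the $h$-part. These are disjoint by Lemma 5.2(3). The fillers add at most $c-1$ paths at any vertex. Each vertex outside the cells is on just one path. ∎

**Lemma 6.4.** *If $G$ has a geodesic solution of congestion at most $c+1$, then the instance of 2-CSP is $3$-list satisfiable.*

*Proof.* By Lemma 6.1, the path for each constraint $e$ is $R(e,\lambda_e)$ for some label $\lambda_e$. For a variable $x$, let $L(x)$ be the set of values given to $x$ by the labels $\lambda_e$ of the constraints containing $x$. These lists contain an allowed pair for every constraint. It remains to show that $|L(x)|\le3$.

Suppose not. Choose four constraints containing $x$ whose labels give $x$ four different values. Let $J_{\mathrm{high}}$ consist of the two with the larger values, and $J_{\mathrm{low}}$ of the other two. Consider the test

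$$(A,B,\sigma)=\begin{cases}(J_{\mathrm{high}},J_{\mathrm{low}},+)&\text{if }T(J_{\mathrm{high}})\ge T(J_{\mathrm{low}}),\\ (J_{\mathrm{low}},J_{\mathrm{high}},-)&\text{otherwise.}\end{cases}$$

In the cells of this test, the four paths use lines of four different values $z_1<z_2<z_3<z_4$. The paths for $A$ have the values $z_3,z_4$, so they meet in the upper cell at a crossing $u$ of level $z_3$. The paths for $B$ have the values $z_1,z_2$, so they meet in the lower cell at a crossing $v$ of level $z_2$.

By Lemma 6.2, the guard uses an $h$-route for some $h$. If $h<z_3$, then this route contains $u$. Otherwise $h\ge z_3>z_2$, and it contains $v$. In both cases a crossing lies on two constraint paths, on the guard and on $c-1$ fillers. This gives $c+2$ paths through one vertex, a contradiction. ∎

*Proof of Theorem 1.2.* Replace each edge of $G$ by a path with as many edges as its length, and give all edges length one. The lengths were positive integers of polynomial size, so this takes polynomial time. It changes neither the shortest paths nor the congestion of any solution.

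As $m\le|X|^2$, the parameter $k=O(cm^4)$ is bounded by a function of $|X|$. By Lemma 6.3, a satisfiable instance gives case 1 of the theorem. By Lemma 6.4, an instance that is not $3$-list satisfiable gives case 2. The theorem now follows from Theorem 2.2 with $r=3$. ∎

*Proof of Corollary 1.3.* Run such an algorithm, within its time bound, on the instances of Theorem 1.2 with $c=1$. In case 1, it returns a half-integral solution with at most $\sum_i\operatorname{dist}(s_i,t_i)$ edges in total, and such a solution is geodesic. In case 2, there is no half-integral geodesic solution. So checking the output distinguishes the two cases. ∎

**Remark 6.5.** The lengths are essential to this reduction. Without them, a path could enter a cell on one row, move along a column and leave on another row, so Lemma 6.1 would fail. Besides the question of [13], we leave open whether Theorem 1.2 remains true with $c+3$ in place of $c+2$.
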